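\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\lr}{l_\mathrm{r}}
\newcommand{\lc}{l_\mathrm{c}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{The cost of machine learning the spanning cluster in the 2D percolation model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how wide a convolutional network must be, or how long an infinitely wide one must be trained, to recognise the spanning cluster of 2D site percolation. For receptive field $r$ on a critical triangular lattice of size $L$, we prove that $M=\exp[(L/r)^{3/4+o(1)}]$ neurons in a fully connected layer are necessary and sufficient, and we find the optimal explained variance below this threshold up to constant factors. Infinitely wide networks of any depth obey the same law, with $M$ the number of training steps. On the square lattice we prove a stretched-exponential lower bound at every density.
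\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Machine learning has become a routine way of telling phases of matter apart from raw configurations \cite{CM,ZLW}. Percolation is a demanding test case, because the presence of a spanning cluster is a non-local property. Bayo, Honecker and R\"omer \cite{BHR1} found that a convolutional neural network (CNN) recognises the occupation density almost perfectly, yet assigns the wrong spanning label to about $5\%$ of the states. They later gave evidence that the network uses the density as a proxy for spanning \cite{BHR2}. Alvez \emph{et al} \cite{Alvez} recently reached high accuracy with a different design, in which one learned coarse-graining rule is applied on all scales. These studies are numerical. They leave open whether more neurons or more training would cure the failure of a standard network, and how much would be needed.

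On the theoretical side, Minsky and Papert \cite{MP} showed that local perceptrons cannot decide connectedness for \emph{all} images, and Ringel and de Bem \cite{RB} analysed the loss minima of one particular architecture. For random states, Benjamini, Kalai and Schramm \cite{BKS} proved that spanning is asymptotically uncorrelated with every weighted majority vote, i.e., with a single threshold neuron. The Fourier spectrum of the spanning label was then bounded by Schramm and Steif \cite{SS} and determined sharply by Garban, Pete and Schramm \cite{GPS}. These results rule out polynomials of low degree, but the output of a wide network can contain modes of any degree.

Here we consider networks with receptive field $r$ and a budget $M$ of neurons or training steps. We prove that (i) on the square lattice they do not improve on a guess based on the density unless $M$ is stretched-exponentially large in $L/r$, and (ii) on the critical triangular lattice their best explained variance is
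\begin{equation}\label{eq:law}
 G=(\rho/L)^{1/2+o(1)},\qquad \rho=r\,(\ln M)^{4/3+o(1)},
\end{equation}
as long as $\rho\ll L$. The budget thus enlarges the receptive field only by a factor $(\ln M)^{\nu}$, with $\nu=4/3$ the correlation length exponent. We also show that (iii) for $r=1$ this optimum is reached by stochastic gradient descent. To our knowledge, no superpolynomial bound on width or training time, and no matching construction, has been given for this task before.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Model and Methods}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In a percolation state $\psi$, each site $x$ is independently occupied ($\psi_x=1$) with probability $p$ and is otherwise empty ($\psi_x=0$). On the square lattice the sites are $\{1,\dots,L\}^2$. On the triangular lattice, where the critical exponents are rigorously known, we take $p=p_c=1/2$ and follow Ref.\ \cite{GPS}: the sites are the centres, at unit spacing, of the hexagons that meet $[0,L]^2$. On both lattices a step between neighbours changes each coordinate by at most $1$. The label is $y(\psi)=1$ if an occupied path joins the left and right sides, and $y(\psi)=-1$ otherwise. We write $\Pi=\PP(y=1)$, $\|f\|^2=\EE|f|^2$, and $\sd$ for the standard deviation. The positive constants $c,C$ may change from line to line. They, and the constants implied by $\lesssim$ and $\asymp$, do not depend on $L$, $r$, $M$ or $p$.

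A real output $H(\psi)$ is assessed by the mean-squared error, the cross-entropy and the misclassification rate,
\[
 \lr(H)=\EE(H-y)^2,\qquad \lc(H)=\EE\ln(1+e^{-yH}),\qquad \varepsilon(H)=\PP(\sgn H\neq y).
\]
The baseline is the best guess that knows $p$ and ignores $\psi$. It has $\lr^0=4\Pi(1-\Pi)$, $\lc^0=-\Pi\ln\Pi-(1-\Pi)\ln(1-\Pi)$ and $\varepsilon^0=\min(\Pi,1-\Pi)$.

A function of $\psi$ is \emph{$r$-local} if it depends only on the sites in one half-open, axis-parallel square of side $r$, where $r\ge1$ is an integer. Every output of a convolutional trunk with receptive field $r$ is $r$-local, whatever the depth, channels, weights, local pooling and residual connections. We allow arbitrary $r$-local functions and do not charge for them. There are two types of network with receptive field $r$ and \emph{budget} $M\ge2$.

\emph{Type A} networks have a trunk followed by a fully connected hidden layer,
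\begin{equation}\label{eq:A}
 H(\psi)=a_0+\sum_{1\le j\le M}a_j\,\sigma\big(z_j(\psi)\big),\qquad |a_j|\le M,\quad |z_j|\le M .
\end{equation}
Each $z_j$ is a sum of $r$-local functions over the whole lattice, so every hidden neuron sees the whole state. The activation $\sigma$ is $1$-Lipschitz with $|\sigma(0)|\le1$, e.g., ReLU or $\tanh$. All layers may be trained by any method. A {\sc ResNet} with global average pooling and a linear readout, as used in Ref.\ \cite{BHR1}, is the case of a single neuron.

\emph{Type B} networks are infinitely wide, of any depth, and trained in the kernel regime \cite{DFS,JGH,Arora}. Their inputs are fixed $r$-local real unit vectors $\phi_v(\psi)$. These can be the pixels $\phi_x=2\psi_x-1$, for which $r=1$, or the normalised outputs of a pretrained trunk. The wide layers may see the whole lattice. The output is $H=\langle w,\bar\Psi(\psi)\rangle$, where $\bar\Psi$ is the average of feature vectors $\Psi_u$ over the positions $u$ of the last layer. We require only that
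\begin{equation}\label{eq:B}
 \langle\Psi_u(\psi),\Psi_u(\psi')\rangle=\sum_{\mathbf m}\mu_{u,\mathbf m}\prod_v\langle\phi_v(\psi),\phi_v(\psi')\rangle^{m_v},\qquad \mu_{u,\mathbf m}\ge0,\quad\sum_{\mathbf m}\mu_{u,\mathbf m}\le1,
\end{equation}
with $\mathbf m$ running over vectors of non-negative integers. This holds, after normalisation, for the Gaussian-process and neural tangent kernels of any stack of dense and convolutional layers with arbitrary filter sizes and strides. Indeed, their recursions at equal positions \cite{DFS,Arora} involve only positive linear combinations, products, and power series with non-negative coefficients. Training starts from $w=0$ and makes at most $M$ gradient steps on $\lr/2$ or $\lc$, with learning rates at most $1$ and arbitrary batches of labelled states. The result is an iterate or an average of iterates.

Our main object is the optimal explained variance
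\[
 G(L,r,M)=\sup_H\,[\,\lr^0-\lr(H)\,],
\]
where $H$ runs over the networks of both types. The supremum is taken separately at each $p$, so upper bounds on $G$ also cover networks trained on a mixture of densities.

Given a partition of the sites into blocks and a set $S$ of blocks, let
\begin{equation}\label{eq:ES}
 y_S=\sum_{A\subset S}(-1)^{|S\setminus A|}\,\EE[\,y\mid\psi_A\,].
\end{equation}
These components are orthogonal and sum to $y$. With single sites as blocks, $\PP(\cS=S)=\|y_S\|^2$ defines a random set $\cS$ of sites, the \emph{spectral sample}, and $\PP(\cS\ne\emptyset)=\lr^0$. If the blocks are squares of side $t$, then $\|y_S\|^2=\PP(\cS_t=S)$, where $\cS_t$ is the set of squares that meet $\cS$.

We use the Russo--Seymour--Welsh (RSW) bounds \cite{Russo,Kesten}. For $p\le p_c$, an annulus of fixed shape and any size has no occupied crossing with probability at least $c$. Consequently there is $\beta\in(0,1)$ such that an occupied path joins distances $s$ and $t$ from a point with probability at most $C(s/t)^\beta$. For $p\ge p_c$ the same holds for empty paths, with diagonal steps allowed on the square lattice.

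On the triangular lattice, let $\alpha(s,t)$ be the probability of four alternating arms between distances $s$ and $t$, and put
\[
 I(s,t)=(t/s)^2\alpha(s,t),\qquad \Gamma(t)=(L/t)^2\alpha(t,L)^2 .
\]
A set $B$ of sites is \emph{pivotal} if changing the state in $B$ can change $y$. For a set $W$ disjoint from $B$, let $\lambda(B,W)=\EE\big[\PP(B\text{ pivotal}\mid\psi_{W^c})^2\big]$. \emph{Dyadic} squares are those obtained by repeatedly quartering $[-1,L+1)^2$. We need four known facts.
\begin{itemize}
\item[(F1)] For $1\le s\le t\le u$ one has $\alpha(s,t)\alpha(t,u)\asymp\alpha(s,u)$, and $\alpha(s,t)=(s/t)^{5/4+o(1)}$ as $t/s\to\infty$. A square of side $t\le L/20$ within distance $L/10$ of the centre is pivotal with probability $\asymp\alpha(t,L)$. Two and three alternating arms in a half-plane have probabilities $\asymp s/t$ and $\asymp(s/t)^2$ \cite{SW,Nolin,GPS}. In particular $I(s,t)=(t/s)^{3/4+o(1)}$, $\Gamma(t)=(t/L)^{1/2+o(1)}$, and sums of $I$ over dyadic scales are comparable to their largest term.
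\item[(F2)] For $j\ge1$, $\PP(|\cS_t|=j)\le e^{C\ln^2(j+2)}\,\Gamma(t)$ \cite[section 4]{GPS}. Passing to another grid of comparable mesh changes $|\cS_t|$ by a bounded factor and so only affects $C$.
\item[(F3)] For disjoint $B$ and $W$, $\PP(\cS\cap B\ne\emptyset=\cS\cap W)\le4\lambda(B,W)$. If $B$ is a square of side $t\ge C$ whose concentric third $B'$ lies in $[0,L]^2$, then for $x,x'\in B'$
\begin{align*}
 \PP(x\in\cS,\ \cS\cap W=\emptyset)&\ge c\,\lambda(B,W)\,\alpha(1,t),\\
 \PP(x,x'\in\cS,\ \cS\cap W=\emptyset)&\le C\,\lambda(B,W)\,\alpha(1,t)\,\alpha(1,1+|x-x'|)
\end{align*}
\cite[section 2.3, Propositions 5.2 and 5.3]{GPS}.
\item[(F4)] Let $\zeta_j\le\xi_j$ be finitely many $\{0,1\}$-valued random variables, $X=\sum_j\xi_j$ and $\theta\in(0,1]$. Suppose that $\PP(\zeta_j=1,\ \zeta_i=0\ \forall i\in J)\ge\theta\,\PP(\xi_j=1,\ \zeta_i=0\ \forall i\in J)$ whenever $j\notin J$. Then $\PP(\zeta\equiv0,\ X>0)\le\theta^{-1}\EE[e^{-\theta X/e};X>0]$ \cite[section 6]{GPS}.
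\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first bring both types of network into a common form. A \emph{product feature} is a finite tensor product $\Phi(\psi)=\bigotimes_i\varphi_i(\psi)$ of $r$-local functions with values in the unit balls of complex Hilbert spaces. The windows of the factors may overlap. Let $\cN(H)$ be the infimum of $\sum_j|w_j|$ over all countable representations $H=\sum_j\langle w_j,\Phi_j\rangle$, where $|\cdot|$ is the Hilbert norm. Clearly $\cN(H+H')\le\cN(H)+\cN(H')$ and $\cN(HH')\le\cN(H)\cN(H')$.

\begin{lemma}\label{lem:cost}
Every network with budget $M$ has $\cN(H)\le5M^3$.
\end{lemma}
\begin{proof}
For type A we expand the activation in plane waves, as in Barron's work \cite{Barron}. Extend $\sigma$ from $[-M,M]$ by reflection to a $1$-Lipschitz function of period $4M$, with Fourier series $\sum_nc_ne^{i\omega_nz}$ and $\omega_n=\pi n/2M$. Then $|c_0|\le M+1$ and $\sum_n\omega_n^2|c_n|^2\le1$. By Cauchy--Schwarz, $\sum_n|c_n|\le M+1+2M/\sqrt3\le4M$. Each $e^{i\omega_nz_j(\psi)}$ is a product feature, so $\cN(H)\le M+4M^3$.

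For type B note that $|\bar\Psi|\le1$. A step on $\lc$ adds to $w$ a vector of norm at most $1$. A step on $\lr/2$ applies a linear contraction to $w$ and then adds such a vector. Hence $|w|\le M$. By (\ref{eq:B}), $\Psi_u$ has the same inner products as $\bigoplus_{\mathbf m}\sqrt{\mu_{u,\mathbf m}}\,\Phi_{\mathbf m}$, where $\Phi_{\mathbf m}=\bigotimes_v\phi_v^{\otimes m_v}$. So $\langle w,\Psi_u\rangle=\sum_{\mathbf m}\sqrt{\mu_{u,\mathbf m}}\langle w_{\mathbf m},\Phi_{\mathbf m}\rangle$ with $\sum_{\mathbf m}|w_{\mathbf m}|^2\le M^2$. Cauchy--Schwarz and averaging over $u$ give $\cN(H)\le M$.
\end{proof}

The central observation is that a region enclosed by an empty circuit has no effect on the label, while a local factor inside the region cannot see that circuit. Divide the plane into square \emph{cells} of side at least $r$, and group them into \emph{tiles} of $K\times K$ cells, with $K\ge5$ and tile side at most $L/2$. In each tile, call the outermost ring of cells the \emph{shell}, the next ring the \emph{collar}, and the rest the \emph{core}. Tiles may be cut off by the boundary of the lattice. A tile is \emph{sealed} if no occupied path crosses its shell from the collar to the outside. For $p\le p_c$, tiles are sealed independently, each with probability at least $q=q(K)>0$ by RSW. A spanning path cannot stay within one tile, so $y$ does not depend on the cores of sealed tiles. Put
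\[
 V_k=\PP(\cS\neq\emptyset\text{ and $\cS$ meets at most $k$ cores}).
\]
The next lemma says that, as far as spanning is concerned, $H$ acts like a polynomial of degree $C\ln\cN(H)$ in the cores. The idea of using masked variables to turn degree bounds into size bounds comes from circuit complexity \cite{KP}. Here percolation supplies the masks.

\begin{lemma}\label{lem:screen}
For $p\le p_c$, every real function $H$ and every $k\ge1$,
\begin{align}
 \Cov(y,H)&\le\sqrt{V_k}\,\sd(H)+(1-q)^{k/2}\,\cN(H),\label{eq:cov}\\
 \lr^0-\lr(H)&\le V_k+2(1-q)^{k/2}\,\cN(H).\label{eq:gain}
\end{align}
\end{lemma}
\begin{proof}
Let $\EE_T$ average over the core of tile $T$. For a set $A$ of tiles put $\Delta_A=\prod_{T\in A}(1-\EE_T)\prod_{T\notin A}\EE_T$. These are mutually orthogonal projections that sum to the identity, also when the collars and shells are held fixed. Moreover $V_k=\sum_{|A|\le k}\|\Delta_A(y-\EE y)\|^2$. The set $J$ of sealed tiles depends only on the shells. Averaging $H$ over the sealed cores gives
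\[
 \bar H=\sum_A\mathbf 1[A\cap J=\emptyset]\,\Delta_AH=H_\le+H_>,
\]
where the two parts collect the terms with $|A|\le k$ and $|A|>k$. Since $y$ does not depend on the sealed cores, $\Cov(y,H)=\Cov(y,\bar H)$. The map $H\mapsto H_\le$ is an orthogonal projection that fixes constants, so $\Cov(y,H_\le)\le\sqrt{V_k}\,\sd(H_\le)\le\sqrt{V_k}\,\sd(H)$. Also $\Cov(y,H_>)\le\|H_>\|$.

To bound $\|H_>\|$ it suffices, by the triangle inequality, to treat $H=\langle w,\Phi\rangle$. Write $\Phi=\Phi'\otimes\Phi''$, where $\Phi'$ contains the factors whose windows meet a core. Because of the collars, $\Phi'$ does not depend on any shell and is therefore independent of $J$. The factor $\Phi''$ does not depend on any core, so $|\Delta_AH|\le|w|\,|\Delta_A\Phi'|$. Orthogonality at fixed collars and shells now gives
\[
 \|H_>\|^2\le|w|^2\sum_{|A|>k}\PP(A\cap J=\emptyset)\,\EE|\Delta_A\Phi'|^2\le|w|^2(1-q)^k\,\EE|\Phi'|^2\le|w|^2(1-q)^k .
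\]
This proves (\ref{eq:cov}). Finally $\lr^0-\lr(H)\le2\Cov(y,H)-\sd(H)^2$, and maximising over $\sd(H)$ gives (\ref{eq:gain}).
\end{proof}

We apply this first to the square lattice studied in Refs.\ \cite{BHR1,BHR2}.

\begin{theorem}\label{thm:square}
On the square lattice there is $a>0$ with the following property. For every $\delta>0$ there is $C_\delta$ such that, at every density $p$,
\[
 G(L,r,M)\le\delta\qquad\text{whenever}\quad L/r\ge C_\delta\quad\text{and}\quad \ln M\le(L/r)^a .
\]
\end{theorem}
\begin{proof}
Let $p\le p_c$ and use cells of side $r$. Choose a column of cells uniformly at random and read it. Then keep reading every cell that contains a neighbour of a site known to be joined to this column by an occupied path. This determines $y$. A cell $j$ columns away is read with probability at most $C(1+j)^{-\beta}$. Each cell is therefore read with probability at most $\pi_0=C(r/L)^\beta$.

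We repeat the argument of Schramm and Steif \cite{SS} for cells. Let $g=\sum_{|S|=j}y_S$ with $j\ge1$, let $Q$ be the set of cells read, and let $\mathcal A$ be the information obtained. Then $\|g\|^2=\EE[y\,\EE(g|\mathcal A)]\le\|\EE(g|\mathcal A)\|$. Given $\mathcal A$, the unread cells retain their product law. Under this law the terms $y_S$ with $S\cap Q=\emptyset$ are orthogonal to each other, to constants, and to the other terms of $g$, which involve fewer than $j$ unread cells. Hence
\[
 \EE(g|\mathcal A)^2\le\EE(g^2|\mathcal A)-\sum_{|S|=j,\ S\cap Q=\emptyset}\|y_S\|^2 .
\]
Averaging gives $\|\EE(g|\mathcal A)\|^2\le j\pi_0\|g\|^2$. It follows that $\PP(|\cS_r|=j)=\|g\|^2\le j\pi_0$.

Now choose one of the $K^2$ offsets of the tiling at random. A given cell lies outside the cores with probability at most $8/K$. By Markov's inequality, more than half of $\cS_r$ lies outside the cores with probability at most $16/K$. If this does not happen and $\cS$ meets at most $k$ cores, then $|\cS_r|\le2K^2k$. Thus some offset has
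\begin{equation}\label{eq:Vsq}
 V_k\le16/K+C(2K^2k)^2(r/L)^\beta .
\end{equation}
Take $a=\beta/4$ and $k=\lceil(L/r)^{\beta/3}\rceil$, and fix $K\ge5+32/\delta$. As $L/r\to\infty$, the last term of (\ref{eq:Vsq}) and the quantity $(1-q)^{k/2}M^3$ both vanish. Lemmas \ref{lem:cost} and \ref{lem:screen} give the claim.

For $p>p_c$, note that $y=-1$ exactly when an empty path, with diagonal steps allowed, joins top and bottom. Lemma \ref{lem:screen} and the argument above apply verbatim with such paths in place of occupied ones, and rows in place of columns.
\end{proof}

On the triangular lattice we can determine $G$ up to constants. Define the \emph{effective receptive field} $\rho=\inf\{t\in[r,L]:I(r,t)\ge\ln M\}$, with $\rho=L$ if there is no such $t$.

\begin{theorem}\label{thm:tri}
On the critical triangular lattice there is $C_0$ such that, for $L/r\ge C_0$ and $M\ge(L/r)^{C_0}$,
\begin{equation}\label{eq:main}
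 G(L,r,M)\asymp\Gamma(\rho).
\end{equation}
Moreover, fix $\delta\in(0,1)$ and let $M_\delta$ be the smallest integer budget with $G\ge\delta\,\lr^0$. For large $L/r$, with constants depending on $\delta$,
\begin{equation}\label{eq:thr}
 \ln M_\delta\asymp I(r,L)=(L/r)^{3/4+o(1)} .
\end{equation}
Both orders are attained by ReLU networks of type A.
\end{theorem}

By (F1), equation (\ref{eq:main}) implies (\ref{eq:law}). We prove the limitation first and then give the construction.

\begin{proof}[Upper bound on $G$]
We adapt the scheme of Ref.\ \cite{GPS} from single sites to cores. Use dyadic cells with side in $[r,2r)$ and dyadic tiles with $K=8$. Let $k\ge2$, and let $t\le L$ be a dyadic side with $t\ge Cr$ and $I(r,t)\ge k$. Form a random set $Z$, independent of $\cS$, by including each core independently with probability $1/k$. Since $(1-1/k)^k\ge1/4$,
\[
 V_k\le4\,\PP(\cS\ne\emptyset=\cS\cap Z).
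\]
Let $B$ be a dyadic square of side $t$, let $W$ be disjoint from $B$, and write $\lambda=\lambda(B,W)$. Put $Y=|\cS\cap Z\cap B'|\,\mathbf 1[\cS\cap W=\emptyset]$. The cores contain at least $ct^2$ sites of $B'$. Two core sites both lie in $Z$ with probability $1/k$ if they share a core, and $1/k^2$ otherwise. By (F1), $\sum_{|x|\le u}\alpha(1,1+|x|)\lesssim I(1,u)$ and $I(1,t)\gtrsim kI(1,r)$. So (F3) gives
\[
 \EE Y\gtrsim\lambda\,\frac{I(1,t)}{k},\qquad
 \EE Y^2\lesssim\lambda\,I(1,t)\Big[\frac{I(1,t)}{k^2}+\frac{I(1,r)}{k}\Big]\lesssim\lambda\,\frac{I(1,t)^2}{k^2},
\]
and therefore
\begin{equation}\label{eq:second}
 \PP(Y>0)\ge(\EE Y)^2/\EE Y^2\gtrsim\lambda\gtrsim\PP(\cS\cap B\ne\emptyset=\cS\cap W).
\end{equation}
List the dyadic squares of side $t$ as $B_j$. Let $\xi_j$ and $\zeta_j$ indicate that $\cS$ meets $B_j$ and $Z\cap B_j$, respectively. Each core lies in a single $B_j$. Conditioning on $Z$ outside $B_j$ and using (\ref{eq:second}) with $W=Z\cap\bigcup_{i\in J}B_i$ verifies the hypothesis of (F4) with a constant $\theta$. Together with (F2) this yields
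\begin{equation}\label{eq:Vtri}
 V_k\lesssim\sum_{j\ge1}e^{-\theta j/e}\,e^{C\ln^2(j+2)}\,\Gamma(t)\lesssim\Gamma(t).
\end{equation}

Now take $k=\lceil C\ln M\rceil$ so large that $10M^3(1-q)^{k/2}\le1/M$. Note that $1/M\le r/L\lesssim\Gamma(\rho)$. By (F1) the smallest admissible $t$ satisfies $t\asymp\rho$, so (\ref{eq:gain}) gives $G\lesssim\Gamma(\rho)$. If there is no admissible $t$, then $\rho\asymp L$ and this bound is trivial. For $\ln M=c_\delta I(r,L)$ with small $c_\delta$, the ratio $\rho/L$ and hence $\Gamma(\rho)$ are small. Since $\lr^0\ge c$ by RSW and $G$ increases with $M$, we obtain $\ln M_\delta\gtrsim I(r,L)$.
\end{proof}

For the construction we truncate the expansion (\ref{eq:ES}), as in low-degree learning \cite{LMN}. The obstacle is that a component on $n$ cells depends on about $nr^2$ sites, so a table of its values is far too large. The next lemma shows that a bounded number of bits per cell suffices on average, for every $r$. If $r$ exceeds a large constant $r_0$, use dyadic cells of side $s\in(r/10,r/5]$. Otherwise take a dyadic $s\in[1,2)$. For a set $A$ of cells, $\psi_A\psi'$ denotes the state equal to $\psi$ on $A$ and to $\psi'$ elsewhere.

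\begin{lemma}\label{lem:table}
For every $b>0$ there is $C_b$ with the following property. For each set $A$ of at most $n$ cells, $n\ge1$, and each state $\psi'$, there is a function $f_{A,\psi'}(\psi)\in\{0,\pm1\}$ that is a signed sum of at most $e^{C_bn}$ indicators, each of a conjunction of at most $Cn$ conditions that are $r$-local. For independent critical states $\psi$ and $\psi'$,
\[
 \PP\big(f_{A,\psi'}(\psi)\ne y(\psi_A\psi')\big)\le e^{-bn}.
\]
\end{lemma}
\begin{proof}
For $r\le r_0$, list all states of the at most $Cn$ sites in $A$. For $r>r_0$, let $u^+$ be the block of $3\times3$ cells centred on the cell $u$. Call a cluster of the state restricted to $u^+$ \emph{long} if it meets $u$ and reaches sup-distance $s-1$ from $u$. Let $N_u$ be the number of long clusters, and order them by a fixed rule. The \emph{record} of $u$ lists $N_u$ and says which long clusters of $u$ touch the left or right side of the lattice. For each of the eight adjacent cells $v$, it also lists $N_v$ and says which long clusters of $u$ and $v$ share a site. A record depends on $5\times5$ cells and is thus $r$-local.

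The records determine $y$. To see this, join long clusters of adjacent cells when they share a site. A chain of joined clusters from left to right contains a spanning path. Conversely, each site of a spanning path lies in a long cluster of its own cell, because the path leaves the surrounding block. Consecutive sites then give equal or joined clusters.

Next we show that $\PP(N_u\ge m)\le Ce^{-cm^2}$, a bound of the kind found by Aizenman \cite{Aiz}. Since $N_u\le Cs$, we may assume that $m\le Cs$ and that $m$ is large. Cut the annulus of width $s-1$ around $u$ into $j=\lfloor c_1m\rfloor$ rings of equal width $h$. For small $c_1$, $h$ is a large number of lattice spacings. If $N_u\ge m$, every ring has $m$ disjoint occupied crossings. Cover a ring by its intersections with $O(j)$ squares of side $2h$ placed on a grid of mesh $h$. Every crossing contains a path of sup-diameter at least $h/2$ within one of these pieces. By RSW a piece contains such a path with probability at most $1-c$. By the van den Berg--Kesten inequality \cite{BK}, the number of disjoint such paths in it has a geometric tail. The pieces form four families of disjoint sets. H\"older's inequality therefore shows that the number $N$ of disjoint crossings of the ring has $\EE e^{cN}\le e^{Cj}$. For small $c_1$ this gives $\PP(N\ge m)\le e^{-cm/2}$. The $j$ rings are independent, and the claim follows.

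Now fix $\psi'$. Only the records of the at most $25n$ cells within two cells of $A$ can vary with $\psi$. Their list can be encoded in $C\sum_v(1+N_v^2)$ bits, where $v$ runs over the at most $49n$ cells within three cells of $A$. For each possible list with a code of at most $C_b'n$ bits, the event that this list occurs is a conjunction of $r$-local conditions on $\psi$. On this event $y(\psi_A\psi')$ is constant. Let $f_{A,\psi'}$ be the sum of the indicators of these disjoint events, each multiplied by that constant. For random $\psi'$ the state $\psi_A\psi'$ is critical, and the $N_v$ form nine families of independent variables. H\"older's inequality gives $\EE\exp(c\sum_vN_v^2)\le e^{Cn}$. For large $C_b'$, the code is thus too long with probability at most $e^{-bn}$.
\end{proof}

\begin{proof}[Lower bound on $G$]
Let $n\ge\ln(L/r)$. Let $\cF\ni\emptyset$ be a family of at most $e^{Cn}$ sets, each of at most $n$ cells, and put $y^\cF=\sum_{S\in\cF}y_S$. By orthogonality, $\lr^0-\lr(y^\cF)=\PP(\emptyset\ne\cS_s\in\cF)$. By (\ref{eq:ES}), $y^\cF$ is a signed sum of at most $2^n|\cF|$ terms $\EE[y|\psi_A]=\EE_{\psi'}\,y(\psi_A\psi')$. Replace each term by the average of $f_{A,\psi'}$ over $\lceil e^{bn}\rceil$ independent samples of $\psi'$. The root-mean-square error per term, over $\psi$ and the samples, is at most $3e^{-bn/2}$. For a large constant $b$, some choice of the samples therefore gives a function $H$ with $\|H-y^\cF\|\le e^{-2n}/3$. A conjunction of $m$ local conditions with indicators $\iota_1,\dots,\iota_m$ is the single neuron $\mathrm{ReLU}(\sum_i\iota_i-m+1)$. So $H$ is of type A with budget $e^{C'n}$, and
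\begin{equation}\label{eq:build}
 G(L,r,e^{C'n})\ge\PP(\emptyset\neq\cS_s\in\cF)-(r/L)^2 .
\end{equation}

We choose $\cF$ by counting quadtrees. No novelty is claimed for this counting step; the entropy of the spectral sample is studied in Ref.\ \cite{Shmalo}. For a non-empty set of cells inside a dyadic square $B$, let $\tau$ be the number of dyadic subsquares of $B$, of side at least $s$, that meet it. The set is recovered by stating, for each such subsquare, which of its four quarters are met. So at most $16^n$ sets have $\tau\le n$, and each has at most $n$ cells.

Let $B$ have side $t\in[Cs,L/20]$ and lie within $L/10$ of the centre. The second-moment bound (\ref{eq:second}), with all sites in place of $Z$ and with $W=B^c$, gives
\[
 \PP(\emptyset\ne\cS\subset B)\gtrsim\lambda(B,B^c)=\PP(B\text{ pivotal})^2\asymp\alpha(t,L)^2 .
\]
Let $3B$ be the concentric square of side $3t$, and let $D\subset B$ be a dyadic square of side $u$. If $D$ is pivotal, there are four arms from $D$ to the boundary of $3B$, and four arms outside $3B$ out to a distance of order $L$. The first event is determined by $\psi_{3B}$ and the second is independent of it. Hence
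\[
 \PP(\cS\cap D\ne\emptyset,\ \cS\subset B)\le4\lambda\big(D,(3B)^c\big)\lesssim\alpha(u,t)\,\alpha(t,L)^2 .
\]
Summing over $D$ and $u$ gives $\EE[\tau(\cS_s);\ \emptyset\ne\cS\subset B]\lesssim I(s,t)\,\alpha(t,L)^2$. If $n\ge C_1I(s,t)$ with $C_1$ large, Markov's inequality shows that $\PP(\emptyset\ne\cS\subset B,\ \tau\le n)\gtrsim\alpha(t,L)^2$. Let $\cF$ consist of $\emptyset$ and the sets with $\tau\le n$ in any of the $\asymp(L/t)^2$ disjoint central squares $B$. Then
\[
 \PP(\emptyset\ne\cS_s\in\cF)\gtrsim\Gamma(t).
\]
Take $n=\lfloor(\ln M)/C'\rfloor$, which exceeds $\ln(L/r)$ when $C_0$ is large, and take the largest dyadic $t\le L/20$ with $C_1I(s,t)\le n$. Then $t\asymp\rho$ by (F1). The term $(r/L)^2$ in (\ref{eq:build}) is negligible compared with $\Gamma(\rho)$, so $G\gtrsim\Gamma(\rho)$.

For (\ref{eq:thr}), let $B$ be the whole square. Consider a dyadic square of side $u$ at distance $d$ from the nearest side and $d'$ from the nearest corner, both rounded up to at least $u$. If it is pivotal, there are four arms out to distance $d$, three half-plane arms from $d$ to $d'$, and two from $d'$ to $L$, up to constant factors in these distances. By (F1) this has probability
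\[
 \lesssim\alpha(u,d)\,(d/d')^2\,(d'/L)\lesssim\alpha(u,L)\,L/d' ,
\]
where we used $\alpha(d,L)\gtrsim(d/L)^2$. Summing over the squares and using (F3) with $W=\emptyset$ gives $\EE|\cS_u|\lesssim I(u,L)$. Hence $\EE\tau\lesssim I(r,L)$, with $\tau(\emptyset)=0$. Take $\cF=\{\tau\le n\}$ with $n=\lceil C_\delta I(r,L)\rceil$. By Markov's inequality, $\PP(\emptyset\ne\cS_s\in\cF)\ge(1+\delta)\lr^0/2$. Then (\ref{eq:build}) gives $\ln M_\delta\lesssim I(r,L)$, which completes the proof of Theorem \ref{thm:tri}.
\end{proof}

The network just built uses our knowledge of percolation. For $r=1$, a generic architecture finds an equally good solution from labelled examples alone. Arrange the values $2\psi_x-1$ row by row in an image, padded with ones to the next power of two in size. Apply infinitely wide ReLU layers with $2\times2$ filters, stride $2$ and Gaussian weights and biases, until one position remains. Train the readout on $\lr/2$ with $M$ independent states, one per step, at learning rate $\eta=M^{-1/2}$, and let $H$ be the average of the iterates.

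\begin{theorem}\label{thm:sgd}
Let $r=1$ on the critical triangular lattice. With suitable fixed variances of the weights and biases, this type B network has $\lr^0-\EE\,\lr(H)\asymp\Gamma(\rho)$ for $L\ge C$ and $M\ge L^C$. For $\delta\in(0,1)$ and large $L$, it has $\lr^0-\EE\,\lr(H)\ge\delta\,\lr^0$ once $\ln M\ge C_\delta I(1,L)$. The expectation is over the training states.
\end{theorem}
\begin{proof}
Choose the variances so that the kernel of a pixel block $u$ is obtained from those of its four quarters $v$ by \cite{CS,DFS}
\[
 \Theta_u=\kappa\Big(\frac12+\frac18\sum_v\Theta_v\Big),\qquad
 \kappa(z)=\frac{\sqrt{1-z^2}+(\pi-\arccos z)z}{\pi},
\]
starting from $\Theta_x=(2\psi_x-1)(2\psi'_x-1)$. The Taylor coefficients of $\kappa$ are non-negative and sum to $1$, and that of $z^4$ is $1/(24\pi)$. So (\ref{eq:B}) holds, and the upper bound follows from Theorem \ref{thm:tri}.

The top kernel is $\sum_S\mu_S\chi_S(\psi)\chi_S(\psi')$, where the functions $\chi_S=\prod_{x\in S}(2\psi_x-1)$ are orthonormal and $\mu_\emptyset\ge1/\pi$. The $z^4$ term contains the product of the $\Theta_v$ over any subset of the quarters, with coefficient at least $c_2=8^{-4}/(24\pi)$. By induction, $\mu_S\ge c_2^{\,m}$ if $S\neq\emptyset$ meets $m$ pixel blocks over all layers.

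Take either family $\cF$ of the preceding proof, with $n=\lfloor c\ln M\rfloor\ge\ln L$. A dyadic square meets boundedly many pixel blocks of comparable size. So every $\chi_S$ that occurs in $y^\cF$ has $m\le C(n+\ln L)\le2Cn$. It follows that $y^\cF=\langle w^*,\bar\Psi\rangle$ with $|w^*|^2\le e^{Cn}\le M^{1/4}$ for small $c$. For the iterates $H_j=\langle w_j,\bar\Psi\rangle$, expanding the square as in the usual least-mean-squares analysis \cite{CLW} gives
\[
 |w_{j+1}-w^*|^2\le|w_j-w^*|^2-\eta(1-\eta)(H_j-y)^2+\eta\,(y^\cF-y)^2 ,
\]
evaluated at the new training state. Take expectations, sum over $0\le j<M$ and use convexity. This yields $(1-\eta)\,\EE\,\lr(H)\le\lr(y^\cF)+M^{-1/4}$, and hence $\EE\,\lr(H)\le\lr(y^\cF)+L^{-2}$. Both claims now follow as they did from (\ref{eq:build}).
\end{proof}

Finally, we turn from regression to classification.

\begin{corollary}\label{cor}
Fix $\delta\in(0,1)$ and let $L/r$ be large enough. Put $R=(L/r)^a$ on the square lattice, at any $0<p<1$, and $R=c_\delta I(r,L)$ on the critical triangular lattice. Let $H$ be a network with budget $M$.
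\begin{itemize}
\item[(i)] If $\ln M\le R$, then $\lc(H)\ge\lc^0-\delta\,[1+\sd(H)]$.
\item[(ii)] If $|H|\le h$ with $h\ge1$, and $\gamma\in(0,h]$ satisfies $(h/\gamma)\ln M\le R$, then
\[
 \varepsilon(H)\ge\varepsilon^0-\delta-\tfrac12\PP(|H|<\gamma).
\]
\end{itemize}
\end{corollary}
\begin{proof}
Let $C'_\delta$ be any constant. For small enough $c_\delta$ and large $L/r$, every real $f$ with $\ln\cN(f)\le C'_\delta R$ satisfies
\begin{equation}\label{eq:small}
 \Cov(y,f)\le\tfrac13\delta\,[1+\sd(f)] .
\end{equation}
This follows from (\ref{eq:cov}). On the square lattice use (\ref{eq:Vsq}) with large $K$ and the same $k$ as before. On the triangular lattice use (\ref{eq:Vtri}) with $k$ a small multiple of $I(r,L)$.

The tangent to the convex loss at the best constant output gives $\lc(H)\ge\lc^0-\Cov(y,H)/2$, which proves (i). For (ii), let $g(z)$ be $z/\gamma$ clipped to $[-1,1]$. By Jackson's theorem there is a polynomial $P$ of degree $m\le Ch/(\gamma\delta)$ with $|P-g|\le\delta$ on $[-h,h]$. Its coefficients in the Chebyshev polynomials $T_j(z/h)$ are at most $4$ in modulus. The Chebyshev recursion gives $\cN(T_j(H/h))\le[2\cN(H)+1]^j$. So $\ln\cN(P(H))\le Cm\ln M$, and (\ref{eq:small}) yields $\Cov(y,P(H))\le\delta$. Therefore $\Cov(y,g(H))\le2\delta$ and
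\[
 1-2\varepsilon(H)=\EE[y\sgn H]\le|\EE y|+2\delta+\PP(|H|<\gamma).
\]
Since $|\EE y|=1-2\varepsilon^0$, this proves (ii).
\end{proof}

For a linear readout $z$ of finite precision, say $M^{-1/2}\le|z|\le M^{1/2}$, the decision $\sgn z$ is itself a single clipped neuron of the form (\ref{eq:A}). Part (ii) then applies to it with $h=\gamma=1$, and the last term vanishes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The reliance on density reported in Refs.\ \cite{BHR1,BHR2} is unavoidable for two broad classes of networks. Neither a wide fully connected layer on a trained local trunk, nor any number of infinitely wide layers in the kernel regime, explains a fixed part of the variance of the spanning label unless the budget is stretched-exponentially large. On the critical triangular lattice the logarithm of the required budget is, up to constants, the number $I(r,L)=(L/r)^{3/4+o(1)}$ of pivotal regions of size $r$. Below this threshold the explained variance grows only like $(\ln M)^{2/3}$. Networks whose features are \emph{learned} on all scales up to $L$, such as that of Ref.\ \cite{Alvez}, belong to neither class. Our bounds show that width and kernel-regime depth are very expensive substitutes for such features.

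The results have some limits. They are asymptotic in $L/r$, with unspecified constants, and they assume independent sites rather than a fixed number of occupied ones. The nominal receptive field of a {\sc ResNet18}, $435$ sites, exceeds the size $L=100$ of Ref.\ \cite{BHR1}. The theorems therefore describe that architecture on larger lattices and do not predict the figure of $5\%$. The sharp law concerns the mean-squared error, and the classification bounds of Corollary \ref{cor} carry an additional variance or margin term. Universality suggests the exponent $3/4$ for the square lattice as well, but there we have proved only that some positive exponent applies.

\end{document}
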